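\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,dsfont,braket}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathds{C}}
\newcommand{\R}{\mathds{R}}
\newcommand{\I}{\mathds{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent\textit{\underline{Proof:}} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{From Rotation Relations to Unitaries: Emergent Reversibility and the Stability of the $SU(2)-SO(3)$ Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homomorphism from $SU(2)$ onto $SO(3)$ can be derived from qubit channels by postulating that they have exact physical inverses. We remove the postulate of reversibility, together with the restrictions to qubits and to exact data. If two Lindblad generators on a finite-dimensional system obey the commutation relations of rotations up to an error $\ep$, then every process they generate in time $t$ is within $C\ep(1+t)$, in diamond norm, of the corresponding rotation in an exact unitary representation of $SU(2)$. The constant depends neither on the dimension nor on the norms of the generators. The same holds for every compact semisimple Lie algebra. Neither term of the bound can be removed. Although the estimate is uniform over all finite dimensions, it is false in infinite dimension, even for bounded generators.
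\end{abstract}

\maketitle

\section{Introduction}\label{Sec.1}

A quantum system in contact with its surroundings evolves by completely positive and trace-preserving (CPTP) maps, also called channels. In the absence of memory, these maps form a semigroup $e^{tL}$, $t\geq0$, whose generator has the Lindblad form \cite{lindblad,gks}
\begin{equation}\label{lind}
L(\rho)=-i[H,\rho]+\sum_k\Big(V_k\rho V_k^*-\tfrac12\{V_k^*V_k,\rho\}\Big).
\end{equation}
Time runs in one direction only. For $t<0$ the map $e^{tL}$ is in general not positive, and its norm may be very large.

Rotations, in contrast, form a group. The usual link between the two notions is the theorem that a channel on $\C^d$ with a CPTP inverse is a unitary conjugation \cite{nayak}. Valle and Rizzuti \cite{valle} use it to give an operational derivation of the two-to-one homomorphism $SU(2)\to SO(3)$, identifying the reversible channels of a qubit with the rotations of physical space. Their derivation has three premises: the system has two levels, its processes are reversible, and all identities hold exactly.

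We show that none of these premises is needed. Imagine a $d$-level system with two controls, meant to turn it about two perpendicular axes. Each control switches on some Lindblad generator, $L_1$ or $L_2$. We only ask that these approximately satisfy the two relations which define the Lie algebra of rotations,
\begin{equation}\label{rel}
\big\Vert[L_1,[L_1,L_2]]+L_2\big\Vert\leq\ep,\qquad \big\Vert[L_2,[L_2,L_1]]+L_1\big\Vert\leq\ep .
\end{equation}
Here $\Vert\mathcal{N}\Vert=\max_\psi\Vert\mathcal{N}(\ket{\psi}\!\bra{\psi})\Vert_1$ is the norm induced by the trace norm on Hermitian matrices. It involves no ancilla and is dominated by the diamond norm $\Vert\cdot\Vert_\diamond$. Write $\Phi_V(\rho)=V\rho V^*$. We prove that, when $\ep$ is below a universal threshold, there are exact angular momentum matrices $J_1,J_2,J_3$ on $\C^d$ such that
\begin{equation}\label{headline}
\big\Vert e^{t_1L_{a_1}}\cdots e^{t_mL_{a_m}}-\Phi_V\big\Vert_\diamond\leq C\ep\Big(1+\sum_jt_j\Big),\qquad V=e^{-it_1J_{a_1}}\cdots e^{-it_mJ_{a_m}},
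\end{equation}
for all $a_j\in\{1,2\}$ and $t_j\geq0$. The constant $C$ is universal. Reversibility is thus a consequence of the rotation relations. For $d=2$ and $\ep=0$ one recovers the correspondence of \cite{valle}.

Several earlier results are close to this one. Quantitative forms of ``reversible implies unitary'' come from the continuity of the Stinespring dilation \cite{ksw}, and they start from an approximate inverse. Approximate representations of compact groups are close to exact ones, by theorems of Grove, Karcher and Ruh \cite{gkr}, Kazhdan \cite{kazhdan} and Johnson \cite{johnson}; see \cite{brannan} for a recent extension to quantum groups. These start from an approximate group law, in which inverses are already present. The nearest precedent at the level of Lie algebras is due to Ioos, Kazhdan and Polterovich \cite{ikp}. They prove stability for almost representations of $su(2)$ and other compact Lie algebras by skew-Hermitian matrices, under irreducibility assumptions expressed through a Casimir operator. Skew-Hermitian matrices generate reversible motion from the outset. Finally, the Lindblad generators form a cone whose largest linear subspace consists of the Hamiltonian ones \cite{dirr}, but this is a statement about exact data. To our knowledge, no earlier stability theorem covers generators that can only be run forwards in time.

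The difficulty lies in the uniformity. For $\ep=0$ a short computation suffices. Taking the $V_k$ in \eqref{lind} traceless, the trace of $L$ as a linear map is $-d\sum_k\Tr V_k^*V_k$. A commutator has trace zero, so the $V_k$ vanish. For $\ep>0$ the same computation only gives $\sum_k\Tr V_k^*V_k\leq d\ep$, and we shall see that the instantaneous dissipation can indeed be arbitrarily large. Nor can one integrate \eqref{rel} along arbitrary paths in $SU(2)$, since a backward step may amplify the error. We therefore deform paths only through paths that run forwards. This shows that a long closed cycle of controls is almost a projection. A determinant argument then shows that the projection is the identity.

Section~\ref{Sec.2} carries out this argument for an arbitrary finite-dimensional normed space. Section~\ref{Sec.3} reviews invertible channels and states the quantitative version that we need, whose proof is in the Appendix. In Section~\ref{Sec.4} we construct the unitary representation and return to the homomorphism onto $SO(3)$. Section~\ref{Sec.5} gives the examples that delimit the result, and Section~\ref{Sec.6} contains conclusions and open questions.

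\section{From rotation relations to reversible processes: $su(2)\rightarrow SU(2)$}\label{Sec.2}

It costs nothing to work in some generality. Let $G$ be a compact, connected and simply connected matrix Lie group. Its Lie algebra $\g$ is semisimple, so $[\g,\g]=\g$. Fix an $\Ad$-invariant Euclidean norm $|\cdot|$ on $\g$, and unit vectors $x_1,\dots,x_k$ that generate $\g$ as a Lie algebra.

Let $X$ be a finite-dimensional real normed space. We call a linear map $A:\g\to\mathrm{End}(X)$ a \emph{dissipative $\ep$-representation} if
\begin{align}
\Vert[A(x),A(y)]-A([x,y])\Vert&\leq\ep|x||y| &&(x,y\in\g),\label{H1}\\
\Vert e^{tA(x_i)}\Vert&\leq1 &&(t\geq0,\ 1\leq i\leq k).\label{H2}
\end{align}
No bound on $\Vert A(x)\Vert$ is assumed.

The example to keep in mind has $G=SU(2)$, the orthonormal basis $x_a=-i\sigma_a/2$, and the generators $x_1,x_2$. The space $X$ consists of the Hermitian $d\times d$ matrices with the trace norm, on which channels are contractions. Given \eqref{rel}, the assignment
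\begin{equation}\label{example}
A(x_1)=L_1,\qquad A(x_2)=L_2,\qquad A(x_3)=[L_1,L_2]
\end{equation}
is a dissipative $\sqrt2\,\ep$-representation. Indeed, the operator in \eqref{H1} depends linearly on the cross product $x\times y$. It vanishes for the pair $(x_1,x_2)$, and the other two pairs give the expressions in \eqref{rel} up to sign.

Throughout, $C$ and $\ep_0$ denote positive constants that depend only on $G$, its norm and the $x_i$. The value of $C$ may change from line to line. We assume $\ep\leq\ep_0$ and write $O(\ep)$ for an operator of norm at most $C\ep$.

A \emph{protocol} is a finite list $w=((i_1,t_1),\dots,(i_m,t_m))$ with $t_j\geq0$. Its duration, its endpoint and the process it implements are
\[
|w|=\sum_jt_j,\qquad g(w)=e^{t_1x_{i_1}}\cdots e^{t_mx_{i_m}},\qquad W(w)=e^{t_1A(x_{i_1})}\cdots e^{t_mA(x_{i_m})} .
\]
Both $g$ and $W$ are multiplicative under concatenation, and $\Vert W(w)\Vert\leq1$. We say that $w$ is \emph{closed} if $g(w)=1$. For a function $F$ on $G$, put $\partial_yF(g)=\frac{d}{ds}F(e^{sy}g)|_{s=0}$.

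The next theorem says that a process depends, up to a small error, only on the endpoint of its protocol.

\begin{theorem}\label{thm.rev}
Let $A$ be a dissipative $\ep$-representation with $\ep\leq\ep_0$. There is a smooth map $T:G\to\mathrm{End}(X)$ such that each $T(g)$ is a convex combination of processes $W(w)$ with $g(w)=g$ and $|w|\leq C$, and
\begin{enumerate}
\item[(a)] $T(1)=\id+O(\ep)$ and $T(g)T(h)=T(gh)+O(\ep)$ for all $g,h\in G$;
\item[(b)] $\Vert\partial_yT(g)-A(y)T(g)\Vert\leq C\ep|y|$ for all $g\in G$ and $y\in\g$;
\item[(c)] $\Vert W(w)-T(g(w))\Vert\leq C\ep(1+|w|)$ for every protocol $w$.
\end{enumerate}
\end{theorem}

We prepare the proof with four lemmas. We often use Duhamel's estimate:
\begin{equation}\label{duhamel}
\Vert Z'(s)-A(x_i)Z(s)\Vert\leq c\ \text{ on }[0,t]\quad\Longrightarrow\quad\Vert Z(t)-e^{tA(x_i)}Z(0)\Vert\leq ct .
\end{equation}
It follows from \eqref{H2} by differentiating $e^{(t-s)A(x_i)}Z(s)$.

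\begin{lemma}\label{lem.var}
For every protocol $w$ and every $y\in\g$,
\begin{equation}\label{transport}
\Vert W(w)A(y)-A(\Ad_{g(w)}y)W(w)\Vert\leq\ep|w||y| .
\end{equation}
If the indices of $w$ are fixed and its times $t_j\geq0$ depend smoothly on a parameter, then $W=W(w)$ and $g=g(w)$ satisfy
\begin{equation}\label{variation}
\Vert\dot W-A(\dot gg^{-1})W\Vert\leq\ep|w|\sum_j|\dot t_j| .
\end{equation}
\end{lemma}

\pf Put $y_s=\Ad_{\exp(sx_i)}y$ and $Z(s)=A(y_s)e^{sA(x_i)}$. Then
\[
Z'-A(x_i)Z=\big(A([x_i,y_s])-[A(x_i),A(y_s)]\big)e^{sA(x_i)}
\]
has norm at most $\ep|y|$. So \eqref{duhamel} proves \eqref{transport} for a single step. The general case follows by moving $A(y)$ through the factors one at a time, since these are contractions and $\Ad$ is isometric.

Next, split $w$ into the steps before the $j$th one and the remaining steps. With the obvious notation,
\[
\dot W=\sum_j\dot t_j\,W_{<j}A(x_{i_j})W_{\geq j},\qquad \dot gg^{-1}=\sum_j\dot t_j\,\Ad_{g_{<j}}x_{i_j}.
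\]
Applying \eqref{transport} to each $W_{<j}$ gives \eqref{variation}. \qed

The second lemma concerns $G$ alone. It is a standard fact of control theory \cite{js}, and we include its short proof.

\begin{lemma}\label{lem.chart}
Every element of $G$ is the endpoint of a protocol. Moreover, there are an open geodesic ball $\B$ centred at $1$ and protocols $v(h)$, $h\in\B$, with $g(v(h))=h$. They have a common list of indices, and their times are positive smooth functions of $h$, bounded together with their first derivatives.
\end{lemma}

\pf The endpoints form a semigroup $\Sigma$. Its closure is a closed subsemigroup of a compact group, hence a subgroup. It contains every $e^{tx_i}$, so it is $G$.

For a protocol $w$ with positive times, let $\mathcal{V}_w$ be the span of the vectors $\Ad_{g_{<j}}x_{i_j}$. This is the range of the differential of the endpoint with respect to the times. Choose $w$ with $\dim\mathcal{V}_w$ maximal. Since $\mathcal{V}_{uw}=\mathcal{V}_u+\Ad_{g(u)}\mathcal{V}_w$, maximality gives $\mathcal{V}_{uw}=\Ad_{g(u)}\mathcal{V}_w$ for every $u$. Prefixing the step $(i,1)$ to $uw$ cannot increase the dimension either. Hence $x_i\in\Ad_{\exp x_i}\mathcal{V}_{uw}$, that is, $x_i\in\mathcal{V}_{uw}$. By density, $\Ad_g^{-1}x_i\in\mathcal{V}_w$ for all $g\in G$ and all $i$. Therefore $\mathcal{V}_w=\g$.

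The endpoint map is thus a submersion near $w$, and the endpoints of nearby protocols fill an open set. One of them, say $g(w')$, is the inverse of an element $g(u)$ of the dense set $\Sigma$. The protocol $w'u$ is closed, and the endpoint map is a submersion there. The implicit function theorem now gives $v(h)$ on a small ball $\B$. Finally, $\Sigma\supset\B\Sigma=G$. \qed

Set $\Theta(h)=W(v(h))$ and $P=\Theta(1)$. Since $v(1)$ is closed, Lemma~\ref{lem.var} gives
\begin{equation}\label{theta}
\Vert\partial_y\Theta(h)-A(y)\Theta(h)\Vert\leq C\ep|y|,\qquad\Vert[P,A(y)]\Vert\leq C\ep|y| .
\end{equation}
Apply \eqref{duhamel} to $\Theta(e^{sx_i})$ and to $Pe^{sA(x_i)}$. For $\tau\geq0$ smaller than the radius of $\B$, we get
\begin{equation}\label{slide}
\Theta(e^{\tau x_i})=e^{\tau A(x_i)}P+O(\ep),\qquad Pe^{\tau A(x_i)}=e^{\tau A(x_i)}P+O(\ep).
\end{equation}

We now use that $G$ is simply connected. A closed protocol cannot be shrunk to the empty one through closed protocols in general. It can, however, be absorbed by many copies of $v(1)$. Deformations of this kind are known as monotonic homotopies \cite{cks}.

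\begin{lemma}\label{lem.absorb}
For each closed protocol $w$ there are $n\geq1$ and $C_w$, independent of $X$ and $A$, such that $\Vert W(w)P^n-P^n\Vert\leq C_w\ep$.
\end{lemma}

\pf For $0\leq u\leq|w|$, let $\gamma(u)$ be the endpoint of the leftmost part of $w$ of duration $u$. Choose a continuous homotopy $\gamma_s$, $0\leq s\leq1$, of loops based at $1$, from $\gamma_0=\gamma$ to the constant loop. Take a partition $0=u_0<\dots<u_n=|w|$ that contains all switching times. Take it so fine that its mesh is smaller than the radius of $\B$ and
\[
h_j(s):=\gamma_s(u_{j-1})^{-1}\gamma_s(u_j)\in\B\qquad\text{for all }j\text{ and }s.
\]
This condition is open. We may therefore replace the $n-1$ curves $s\mapsto\gamma_s(u_j)$, $0<j<n$, by smooth curves with the same ends. We have $h_1(s)\cdots h_n(s)=1$ and $h_j(1)=1$. Also $h_j(0)=e^{\tau_jx_{i_j}}$, where the steps $(i_j,\tau_j)$ form a subdivision of $w$.

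The product $F(s)=\Theta(h_1(s))\cdots\Theta(h_n(s))$ is the process of a smooth family of closed protocols. By \eqref{variation}, $\Vert F(0)-F(1)\Vert\leq C_w\ep$. Clearly $F(1)=P^n$. By \eqref{slide}, $F(0)$ differs from
\[
e^{\tau_1A(x_{i_1})}\cdots e^{\tau_nA(x_{i_n})}P^n=W(w)P^n
\]
by at most $Cn^2\ep$. All the choices were made inside $G$. \qed

The next lemma is where reversibility appears. Its proof combines the previous lemma with a determinant, a quantity whose role in measuring the irreversibility of channels goes back to \cite{wc}.

\begin{lemma}\label{lem.det}
We have $P=\id+O(\ep)$. For each closed protocol $w$ there is $C_w$, independent of $X$ and $A$, such that $\Vert W(w)-\id\Vert\leq C_w\ep$.
\end{lemma}

\pf Lemma~\ref{lem.absorb} for $w=v(1)$ gives a fixed $n$ with $P^{n+1}=P^n+O(\ep)$. Put $E=P^n$ and $N=E^2-E$. As $P$ is a contraction, $N=O(\ep)$, and \eqref{theta} gives $\Vert[E,A(y)]\Vert\leq C\ep|y|$. We round $E$ to a projection in the usual way, using the binomial series:
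\[
Q=\tfrac12\Big(\id+(2E-\id)(\id+4N)^{-1/2}\Big).
\]
Since $(2E-\id)^2=\id+4N$, we have $Q^2=Q$. Estimating the series term by term gives
\[
Q=E+O(\ep),\qquad\Vert[Q,A(y)]\Vert\leq C\ep|y| .
\]
Put $R=\id-Q$. The off-diagonal blocks $QA(y)R=[Q,A(y)]R$ and $RA(y)Q=R[A(y),Q]$ have norm at most $C\ep|y|$.

Suppose that $Y=RX$ has dimension $\nu>0$. Let $\tilde A(y)=QA(y)Q+RA(y)R$, and let $A_Y(y)$ be its restriction to $Y$. On $Y$,
\begin{align*}
[A_Y(x),A_Y(y)]-A_Y([x,y])={}&R\big([A(x),A(y)]-A([x,y])\big)R\\
&-\big(RA(x)Q\big)\big(QA(y)R\big)+\big(RA(y)Q\big)\big(QA(x)R\big).
\end{align*}
The right side has norm at most $C\ep|x||y|$. Notice that the norm of $A$ has not entered. The trace of an operator on $Y$ is at most $\nu$ times its norm, and commutators have trace zero. Each $x_i$ is a fixed sum of brackets, so
\begin{equation}\label{trace}
|\Tr A_Y(x_i)|\leq C\ep\nu .
\end{equation}

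The operator $E$ is a product of exponentials $e^{t_jA(x_{i_j})}$ of bounded total duration. Let $\tilde E$ be the same product with $\tilde A$ in place of $A$. It preserves $Y$, and \eqref{trace} yields
\[
\Vert\tilde E|_Y\Vert^{\nu}\geq\det\tilde E|_Y=\exp\Big(\sum_jt_j\Tr A_Y(x_{i_j})\Big)\geq e^{-C\ep\nu}.
\]
On the other hand, $\tilde A(x_i)=A(x_i)+O(\ep)$. The Dyson series and \eqref{H2} then give $\Vert\tilde E-E\Vert\leq e^{C\ep}-1$. For $z\in Y$ we have $Ez=(E-Q)z$, so $\Vert\tilde E|_Y\Vert\leq C\ep$. Together these bounds say that $e^{-C\ep}\leq C\ep$. The dimension has cancelled, and the inequality is false once $\ep_0$ is small.

Hence $Q=\id$ and $E=\id+O(\ep)$. It follows that $P=PE+O(\ep)=E+O(\ep)=\id+O(\ep)$. The last assertion now follows from Lemma~\ref{lem.absorb}. \qed

\medskip
\noindent\textit{\underline{Proof of Theorem \ref{thm.rev}:}} Let $u,u'$ be two fixed protocols with the same endpoint. Choose $u''$ whose endpoint is the inverse one. Both $uu''$ and $u''u'$ are closed. Applying Lemma~\ref{lem.det} in two ways to $W(u)W(u'')W(u')$ gives
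\begin{equation}\label{compare}
\Vert W(u)-W(u')\Vert\leq C_{u,u'}\ep .
\end{equation}
We shall use this for finitely many pairs only, all chosen inside $G$.

Let $\B'$ be the ball concentric with $\B$ of half the radius. Cover $G$ by finitely many sets $\B'g_\alpha$, choose protocols $w_\alpha$ with endpoints $g_\alpha$, and define
\[
T_\alpha(g)=\Theta(gg_\alpha^{-1})W(w_\alpha),\qquad g\in\B'g_\alpha .
\]
By \eqref{theta}, each $T_\alpha$ satisfies (b).

We claim that $T_\alpha=T_\beta+O(\ep)$ wherever both are defined. Write $h=gg_\beta^{-1}$ and $h'=g_\beta g_\alpha^{-1}$, so that $h$ and $hh'$ lie in $\B'$. Let $h_s$ be the geodesic from $1$ to $h$. The protocols $v(h_s)\,v(h_s^{-1}hh')$ are well defined and have a constant endpoint. By \eqref{variation} and Lemma~\ref{lem.det},
\[
\Theta(h)\Theta(h')=P\,\Theta(hh')+O(\ep)=\Theta(hh')+O(\ep).
\]
The protocols $v(h')w_\alpha$ and $w_\beta$ depend only on $\alpha$ and $\beta$, and both end at $g_\beta$. So \eqref{compare} gives
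\[
T_\alpha(g)=\Theta(h)\Theta(h')W(w_\alpha)+O(\ep)=\Theta(h)W(w_\beta)+O(\ep),
\]
which is the claim.

Take a smooth partition of unity $\chi_\alpha$ subordinate to the cover, and set $T=\sum_\alpha\chi_\alpha T_\alpha$. This is a convex combination of the required kind. Since $\sum_\alpha\partial_y\chi_\alpha=0$, on $\B'g_\beta$ we have
\[
\partial_yT=\sum_\alpha\chi_\alpha\,\partial_yT_\alpha+\sum_\alpha(\partial_y\chi_\alpha)(T_\alpha-T_\beta).
\]
This proves (b). The value $T(1)$ is an average over finitely many fixed closed protocols, so $T(1)=\id+O(\ep)$.

Finally, apply (b) and \eqref{duhamel} to each step of a protocol $w$. This gives
\[
\Vert W(w)T(h)-T(g(w)h)\Vert\leq C\ep|w|\qquad(h\in G).
\]
Taking $h=1$ proves (c). Averaging over the protocols that make up $T(g)$ completes the proof of (a). \qed

In particular, $T(g^{-1})$ undoes $T(g)$ up to an error $O(\ep)$. To turn this into unitarity, we need a quantitative statement about invertible channels.

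\section{Brief review on invertible CPTP maps}\label{Sec.3}

The eigenvectors of the Choi matrix of a channel $\Phi$ on $\C^d$ give a Kraus representation $\Phi(\rho)=\sum_jK_j\rho K_j^*$ with mutually orthogonal $K_j$ \cite{watrous}. When the largest eigenvalue is simple, the corresponding Kraus operator is determined up to a phase. It is called the leading Kraus operator. The idea of taking its polar factor as the unitary part of $\Phi$ comes from \cite{cae}.

If $\Phi$ has a CPTP inverse, there is only one Kraus operator and it is unitary \cite{nayak,valle}. That is the case $\delta=0$ of the following theorem. We write $\Vert\cdot\Vert_\infty$ for the operator norm on a Hilbert space.

\begin{theorem}\label{thm.inv}
Let $\Phi,\Psi$ be channels on $\C^d$ with $\Vert\Psi\Phi-\id\Vert\leq\delta\leq10^{-4}$. Then the leading Kraus operator $K$ of $\Phi$ is well defined and invertible, and the unitary $V=K(K^*K)^{-1/2}$ satisfies
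\[
\Vert\Phi-\Phi_V\Vert_\diamond\leq5000\,\delta .
\]
The channel $\Phi_V$ depends continuously on $\Phi$.
\end{theorem}

Dimension-free estimates of this type with a root of $\delta$ are familiar from \cite{ksw} and \cite[Ch.~3]{watrous}. We need the linear rate and the continuity, so we give a proof in the Appendix. It is an auxiliary result, for which we claim no priority.

For unitary channels the two norms are comparable:
\begin{equation}\label{diam}
\operatorname{diam}\operatorname{spec}V\leq\Vert\Phi_V-\id\Vert\leq\Vert\Phi_V-\id\Vert_\diamond\leq2\operatorname{diam}\operatorname{spec}V .
\end{equation}
For the first inequality, test on an equal superposition of two eigenvectors. For the last, use $\Vert\Phi_V-\id\Vert_\diamond\leq2\Vert V-z\I\Vert_\infty$ with $z$ an eigenvalue.

It follows that, for every channel $\Phi$ and every unitary $V_0$,
\begin{equation}\label{upgrade}
\Vert\Phi-\Phi_{V_0}\Vert_\diamond\leq2\cdot10^4\,\Vert\Phi-\Phi_{V_0}\Vert .
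\end{equation}
Indeed, let $\delta$ be the norm on the right. If $\delta>10^{-4}$ there is nothing to prove. Otherwise apply Theorem~\ref{thm.inv} with $\Psi=\Phi_{V_0^*}$. Then $\Vert\Phi_V-\Phi_{V_0}\Vert\leq5001\,\delta$, and \eqref{diam} gives $\Vert\Phi_V-\Phi_{V_0}\Vert_\diamond\leq10002\,\delta$. The triangle inequality proves \eqref{upgrade}.

\section{From reversible processes to unitaries: $SU(2)\rightarrow SO(3)$}\label{Sec.4}

We now replace the approximate group law by an exact one. The tool is the averaging iteration of \cite{gkr,kazhdan,johnson}, in the following form. Integrals refer to the normalized Haar measure.

\begin{lemma}\label{lem.avg}
Let $T:G\to\mathrm{End}(X)$ be continuous with $\Vert T(g)\Vert\leq1$. Suppose that $\Vert T(1)-\id\Vert$ and all $\Vert T(gh)-T(g)T(h)\Vert$ are at most $\delta\leq1/128$. Then there is a continuous representation $\pi$ with $\Vert\pi(g)-T(g)\Vert\leq8\delta$ for all $g$. If $T$ takes values in $U(d)$, there is a unitary representation within $C\delta$ of $T$.
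\end{lemma}

\pf Allow for the moment $\Vert T(g)\Vert\leq2$. Since $T(g^{-1})T(g)$ is within $2\delta$ of the identity, $\Vert T(g)^{-1}\Vert\leq4$. Put
\[
c(g,h)=T(gh)T(h)^{-1},\qquad T'(g)=\int c(g,h)\,dh .
\]
Both are within $4\delta$ of $T(g)$, and $T'(1)=\id$. From $c(g_1g_2,h)=c(g_1,g_2h)c(g_2,h)$ we obtain
\[
T'(g_1g_2)-T'(g_1)T'(g_2)=\int\big(c(g_1,g_2h)-T'(g_1)\big)\big(c(g_2,h)-T'(g_2)\big)\,dh .
\]
This has norm at most $64\delta^2\leq\delta/2$. On iterating, the total displacement is at most $8\delta$. So the norms stay below $2$, and the iterates converge uniformly to a representation $\pi$.

In the unitary case, $M=\int\pi(g)^*\pi(g)\,dg$ is within $C\delta$ of $\I$, and $M^{1/2}\pi M^{-1/2}$ is unitary. \qed

We can now state the main result.

\begin{theorem}\label{thm.main}
Let $A$ be a dissipative $\ep$-representation of $\g$ on the Hermitian $d\times d$ matrices, with $\ep\leq\ep_0$, and suppose that $A(x_1),\dots,A(x_k)$ are Lindblad generators. Then there is a continuous representation $U:G\to SU(d)$ with the following properties.
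\begin{enumerate}
\item[(i)] For every protocol $w$,
\[
\Vert W(w)-\Phi_{U(g(w))}\Vert_\diamond\leq C\ep(1+|w|).
\]
\item[(ii)] There is a channel $S$, invertible as a linear map, such that $\Vert S-\id\Vert_\diamond\leq C\ep$ and
\[
\big\Vert A(y)-S\circ[dU(y),\,\cdot\,]\circ S^{-1}\big\Vert\leq C\ep|y|\qquad(y\in\g).
\]
\end{enumerate}
Property (i) determines $U$ up to unitary equivalence. The constants $C$ and $\ep_0$ do not depend on $d$ or on the norm of $A$.
\end{theorem}

\pf The maps $T(g)$ of Theorem~\ref{thm.rev} are channels, and $T(g^{-1})T(g)=\id+O(\ep)$. Theorem~\ref{thm.inv} gives a continuous family of unitary channels within $C\ep$ of $T(g)$ in diamond norm. The unitary channels form the group $SU(d)/\mathds{Z}_d$, and $G$ is simply connected. The family therefore lifts to a continuous map $V:G\to SU(d)$ with
\[
\Vert T(g)-\Phi_{V(g)}\Vert_\diamond\leq C\ep .
\]

We next remove the phases. Consider a unitary $\Delta$ whose spectrum has diameter less than $1/2$. Define $\zeta(\Delta)=\exp(d^{-1}\Tr\log\Delta)$, using any branch of the logarithm on the shortest arc that contains the spectrum. This number is independent of the branch, is continuous in $\Delta$, and lies on that arc. Thus
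\begin{equation}\label{zeta}
\zeta(\Delta)^d=\det\Delta,\qquad\Vert\Delta-\zeta(\Delta)\I\Vert_\infty\leq\operatorname{diam}\operatorname{spec}\Delta .
\end{equation}
By Theorem~\ref{thm.rev}(a) and \eqref{diam}, the spectrum of $\Delta(g,h)=V(gh)^*V(g)V(h)$ has diameter at most $C\ep$. The function $\zeta(\Delta(g,h))$ is continuous on the connected space $G\times G$, and its values are $d$th roots of unity. So it is a constant $\zeta_0$. After replacing $V$ by $\zeta_0^{-1}V$, we have $\Vert\Delta(g,h)-\I\Vert_\infty\leq C\ep$ for all $g,h$. This includes $\Delta(1,1)=V(1)$.

Lemma~\ref{lem.avg} now gives a unitary representation $U$ within $C\ep$ of $V$. It has determinant one because $[\g,\g]=\g$. With $\pi(g)=\Phi_{U(g)}$ we have $\Vert T(g)-\pi(g)\Vert_\diamond\leq C\ep$. Property (i) follows from Theorem~\ref{thm.rev}(c) and \eqref{upgrade}.

For (ii), define the channel
\begin{equation}\label{S}
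S=\int T(g)\pi(g)^{-1}\,dg .
\end{equation}
It satisfies $\Vert S-\id\Vert_\diamond\leq C\ep$, so $\Vert S^{-1}\Vert\leq2$. Invariance of the Haar measure gives $S\pi(e^{sy})=\int T(e^{sy}g)\pi(g)^{-1}dg$. Differentiate at $s=0$ and use Theorem~\ref{thm.rev}(b):
\begin{equation}\label{intertwine}
\Vert S\,d\pi(y)-A(y)S\Vert\leq C\ep|y| .
\end{equation}
Since $d\pi(y)=[dU(y),\,\cdot\,]$, this proves (ii).

Finally, let $U'$ also satisfy (i). Every $g$ is the endpoint of a protocol of duration at most $C$. By \eqref{diam}, the spectrum of $U(g)^*U'(g)\in SU(d)$ has diameter at most $C\ep$. As before, $\zeta(U(g)^*U'(g))$ is constant, and it equals $1$ at $g=1$. By \eqref{zeta}, $\Vert U(g)-U'(g)\Vert_\infty\leq C\ep<1$. Hence $\int U'(g)U(g)^*dg$ is an invertible intertwiner, and its polar factor is a unitary equivalence. \qed

Complete positivity was used only to pass to unitaries. Without it we still obtain an exact representation. This applies, for instance, to positive semigroups and to the state space of any finite-dimensional generalized probabilistic theory.

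\begin{theorem}\label{thm.normed}
Let $A$ be a dissipative $\ep$-representation on a finite-dimensional normed space $X$, with $\ep\leq\ep_0$. There is a continuous representation $\pi'$ of $G$ on $X$ such that $\Vert\pi'(g)\Vert\leq1+C\ep$ and $\Vert A(y)-d\pi'(y)\Vert\leq C\ep|y|$ for all $g$ and $y$.
\end{theorem}

\pf Apply Lemma~\ref{lem.avg} to the map $T$ of Theorem~\ref{thm.rev} to obtain $\pi$, and define $S$ by \eqref{S}. Then $S=\id+O(\ep)$, and \eqref{intertwine} holds by the same computation. Take $\pi'=S\pi S^{-1}$. \qed

We return to rotations in three dimensions.

\begin{corollary}\label{cor.rot}
There are universal constants $C,\ep_0>0$ with the following property. Let $L_1,L_2$ be Lindblad generators on $\C^d$ that satisfy \eqref{rel} with $\ep\leq\ep_0$. Then there are Hermitian matrices $J_1,J_2,J_3$, with $[J_1,J_2]=iJ_3$ and its cyclic permutations, for which \eqref{headline} holds. Moreover:
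\begin{enumerate}
\item[(a)] If $\Vert e^{2\pi L_1}-\id\Vert\leq1$, the spins that occur are all integers or all half-odd integers. The channels $\Phi_{U(g)}$ then define an action of $SO(3)$.
\item[(b)] If $d=2$ and $\Vert L_1\Vert>C\ep$, then $J_a=\sigma_a/2$ in a suitable orthonormal basis.
\end{enumerate}
\end{corollary}

\pf Apply Theorem~\ref{thm.main} to \eqref{example} and put $J_a=i\,dU(x_a)$.

For (a), we have $e^{2\pi x_1}=-\I$, so $\Vert\Phi_{U(-\I)}-\id\Vert\leq1+C\ep<2$. The operator $U(-\I)$ equals $+1$ on integer spins and $-1$ on the others. By \eqref{diam}, both signs cannot occur.

For (b), a two-dimensional representation of $SU(2)$ is either trivial or of spin $1/2$. In the trivial case, Theorem~\ref{thm.main}(ii) gives $\Vert L_1\Vert\leq C\ep$. \qed

In case (b), a protocol with endpoint $g\in SU(2)$ and duration $t$ sends each Bloch vector $\vec r$ to within $C\ep(1+t)$ of $\mathcal{R}(g)\vec r$, where
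\[
\mathcal{R}(g)_{kj}=\tfrac12\Tr(\sigma_k\,g\,\sigma_j\,g^*).
\]
This is the two-to-one homomorphism obtained in \cite{valle}. Here it comes from the relations \eqref{rel} alone, with no inverse process assumed to exist.

\section{From estimates to examples: the limits of the correspondence}\label{Sec.5}

The term $\ep t$ in \eqref{headline} is necessary already for a qubit. Let $\mathcal{D}(\rho)=(\Tr\rho)\I/2-\rho$ and $L_a=-i[\sigma_a/2,\,\cdot\,]+\ep\mathcal{D}$. Since $\mathcal{D}$ commutes with rotations, both expressions in \eqref{rel} equal $\ep\mathcal{D}$, which has norm $\ep$. The channel $e^{tL_1}$ shrinks the Bloch ball by the factor $e^{-\ep t}$. Its distance from every unitary channel is therefore at least $1-e^{-\ep t}$.

The other features of Theorem~\ref{thm.main} are explained by the next result.

\begin{theorem}\label{thm.ex}
Let $\ep>0$ and $\Lambda>0$ be arbitrary.
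\begin{enumerate}
\item[(a)] For some finite $d$, there are Lindblad generators on $\C^d$ that satisfy \eqref{rel}, while $\Vert L_1+i[H,\,\cdot\,]\Vert\geq\Lambda$ for every Hamiltonian $H$.
\item[(b)] On a separable infinite-dimensional Hilbert space, there are bounded Lindblad generators that satisfy \eqref{rel}, while $e^{tL_1}$ and $e^{tL_2}$ are at distance at least $1-e^{-\Lambda t}$ from every unitary channel, for all $t\geq0$.
\end{enumerate}
In both cases \eqref{rel} holds in the diamond norm as well.
\end{theorem}

By (a), the factor $1+\sum_jt_j$ in \eqref{headline} cannot be replaced by $\sum_jt_j$, as one sees by differentiating at $t=0$. For the same reason, the map $S$ cannot be omitted from Theorem~\ref{thm.main}(ii). By (b), the determinant argument of Lemma~\ref{lem.det} has no substitute in infinite dimension.

\medskip
\pf Both examples describe decay into an extra level. Let $B$ be a bounded operator on a Hilbert space $\mathcal{H}$, extended by zero to $\mathcal{H}\oplus\C\ket{0}$. With $\rho_0=\ket{0}\!\bra{0}$, define
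\[
\mathcal{L}_B(\rho)=B\rho+\rho B^*-\Tr(B\rho+\rho B^*)\,\rho_0 .
\]
The map $B\mapsto\mathcal{L}_B$ is real linear, and $\Vert\mathcal{L}_B\Vert_\diamond\leq4\Vert B\Vert_\infty$. Since $\mathcal{L}_B(\rho_0)=0$, direct composition gives $[\mathcal{L}_B,\mathcal{L}_{B'}]=\mathcal{L}_{[B,B']}$.

If $B+B^*\leq0$, then $\mathcal{L}_B$ has the form \eqref{lind}, with $H=i(B-B^*)/2$ and $V_k=\ket{0}\!\bra{k}(-B-B^*)^{1/2}$. Here $\ket{k}$ runs over an orthonormal basis of $\mathcal{H}$. We shall take $L_a=\mathcal{L}_{B_a}$, where $B_a+B_a^*\leq0$ and the $B_a$ satisfy \eqref{rel} in operator norm with error $\eta=\ep/4$.

\emph{Part (a).} On $SU(2)$, let $D_a\psi(g)=\frac{d}{ds}\psi(ge^{sx_a})|_{s=0}$. These operators satisfy the $su(2)$ relations exactly. Choose a smooth real function $u$ with $u(1)=0$ and with $D_1u,D_2u>0$ near $1$. Choose a smooth bump function $\chi\geq0$ supported in that neighbourhood, with $\chi(1)=1$. Put $f=c\,\chi\arctan(u/\tau)$, where $c,\tau>0$. For $a=1,2$,
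\[
D_af\geq-\frac{c\pi}{2}\max|D_a\chi|,\qquad D_1f(1)=\frac{c}{\tau}D_1u(1).
\]
Taking first $c$ and then $\tau$ small, we arrange that $D_af\geq-2\eta$ everywhere and $D_1f(1)>\Lambda$.

Let $\mathcal{H}$ be the finite-dimensional span of the matrix coefficients of spin at most $j$, with the inner product $\int\bar\psi\psi'e^f\,dg$. It is invariant under the $D_a$. Set $B_a=D_a-\eta\I$. Both relations hold with error exactly $\eta$, and integration by parts gives
\[
-2\operatorname{Re}\langle\psi,B_a\psi\rangle=\int|\psi|^2(D_af+2\eta)e^f\,dg\geq0 .
\]
For $a=1$, this integral exceeds $\Lambda$ for a normalized function concentrated near $1$. By the Peter--Weyl theorem, it also does so for some unit vector $\psi\in\mathcal{H}$ once $j$ is large. For $\rho=\ket{\psi}\!\bra{\psi}$ we then have $\bra{0}L_1(\rho)\ket{0}>\Lambda$. But $\bra{0}[H,\rho]\ket{0}=0$ for every $H$, which proves (a).

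\emph{Part (b).} We use a theorem of Tao \cite{tao}. On an infinite-dimensional Hilbert space, for every $0<\delta\leq1/2$, there are bounded operators $p_0,q$ with
\[
\Vert[p_0,q]-\I\Vert_\infty\leq\delta,\qquad\Vert p_0\Vert_\infty\Vert q\Vert_\infty\leq C\log^5(1/\delta).
\]

In any algebra in which $[p,q]=1$ and $\mu$ is central, the elements
\[
s_+=p,\qquad s_0=\mu-2qp,\qquad s_-=\mu q-q^2p
\]
satisfy $[s_0,s_\pm]=\pm2s_\pm$ and $[s_+,s_-]=s_0$. Consequently,
\[
B_1=\tfrac{i}{2}s_0,\qquad B_2=\tfrac12(s_+-s_-)
\]
satisfy the relations \eqref{rel} with no error. If $[p,q]=1$ is not imposed, each of the two errors is therefore a fixed finite linear combination of terms $m\,([p,q]-1)\,m'$, where $m,m'$ are monomials in $p,q,\mu$. Let $n$ bound the total degree of $mm'$ in these terms.

For large $\lambda$, apply Tao's theorem with $\delta=\lambda^{-n-1}$. Rescale so that $\Vert q\Vert_\infty=\lambda^{-1/2}$ and $\Vert p_0\Vert_\infty\leq C\lambda^{1/2}\log^5\lambda$. Set $p=p_0-2\lambda\I$ and $\mu=2i\lambda$. Then $\Vert p\Vert_\infty\leq3\lambda$, so both errors are at most $C\lambda^n\delta=C/\lambda$. Furthermore,
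\[
B_1=-\lambda\I-iqp,\qquad B_2=-\lambda\I+\tfrac12\big(p_0+q^2p-2i\lambda q\big),
\]
which gives $\Vert B_a+\lambda\I\Vert_\infty\leq C\lambda^{1/2}\log^5\lambda$.

Choose $\lambda\geq\Lambda$ so large that the errors are at most $\eta$ and $B_a+B_a^*\leq-\lambda$ on $\mathcal{H}$. For a pure state $\rho$ supported on $\mathcal{H}$, put $\rho_t=e^{tB_a}\rho\,e^{tB_a^*}$. Then $\Tr\rho_t\leq e^{-\lambda t}$, and
\[
\Vert e^{tL_a}(\rho-\rho_0)\Vert_1=\Vert\rho_t-(\Tr\rho_t)\rho_0\Vert_1\leq2e^{-\lambda t}.
\]
A unitary channel keeps $\Vert\rho-\rho_0\Vert_1=2$. The triangle inequality proves (b). \qed

\section{Conclusion and Perspectives}\label{Sec.6}

We have derived the unitary description of rotations from two approximate commutation relations between processes that were allowed to be dissipative. The group $SU(2)$, the spin content of the system and the reversibility of its dynamics are all determined by these relations. The error is linear and independent of the dimension. The same argument applies to $Spin(n)$ for $n\geq3$, and hence to rotations in higher-dimensional spaces.

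The examples show how far this goes. The rate of dissipation at a given instant may be arbitrarily large, but its accumulated effect in unit time is of order $\ep$. With infinitely many levels, the relations do not enforce reversibility at all.

Some questions remain. We have not computed the constants in Section~\ref{Sec.2}, and realistic values for $SU(2)$ would be needed to use \eqref{headline} as a test of rotation gates. We also do not know the optimal growth with $d$ of the distance in Theorem~\ref{thm.ex}(a). Finally, one may ask which energy constraints restore the theorem in infinite dimension.

\section{Appendix}\label{sec.appendix}

Here we prove Theorem~\ref{thm.inv}. Put $\eta=\sqrt\delta$. Take Stinespring isometries $V_\Phi:\C^d\to\C^d\otimes\mathcal{E}$ and $V_\Psi:\C^d\to\C^d\otimes\mathcal{F}$. Then $Z=(V_\Psi\otimes\I_{\mathcal{E}})V_\Phi$ is a Stinespring isometry of $\Psi\Phi$.

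We first show that $Z$ leaves the environment in an almost fixed state. For a unit vector $\psi$, let $\xi_\psi=(\bra{\psi}\otimes\I)Z\psi$. By hypothesis,
\[
\Vert Z\psi-\psi\otimes\xi_\psi\Vert^2=1-\Vert\xi_\psi\Vert^2=1-\bra{\psi}\Psi\Phi(\ket{\psi}\!\bra{\psi})\ket{\psi}\leq\eta^2 .
\]
Let $\psi,\varphi$ be orthonormal and $\chi=(\psi+\varphi)/\sqrt2$. Since $Z\psi+Z\varphi=\sqrt2Z\chi$,
\[
\Vert\psi\otimes(\xi_\psi-\xi_\chi)+\varphi\otimes(\xi_\varphi-\xi_\chi)\Vert\leq(2+\sqrt2)\eta .
\]
The two terms are orthogonal, so $\Vert\xi_\psi-\xi_\varphi\Vert\leq\sqrt2(2+\sqrt2)\eta\leq5\eta$. Fix a unit vector $\psi_0$ and put $\xi=\xi_{\psi_0}$. The operator $Z-\I\otimes\xi$ has norm at most $\eta$ on $\C\psi_0$ and at most $6\eta$ on its orthogonal complement. Hence
\begin{equation}\label{Zxi}
\Vert Z-\I\otimes\xi\Vert_\infty\leq7\eta,\qquad1-\eta^2\leq\Vert\xi\Vert^2\leq1 .
\end{equation}

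Next we show that $\xi$ is almost a product vector. Write its Schmidt decomposition as $\xi=\sum_j\sqrt{\lambda_j}\,f_j\otimes e_j$, with $\lambda_1$ the largest coefficient. The operators $M_j=(\I\otimes\bra{f_j})V_\Psi$ satisfy $\sum_jM_j^*M_j\leq\I$. The range of $V_\Psi\otimes\I$ contains $Z\psi$. By \eqref{Zxi}, the component of $\psi\otimes\xi$ orthogonal to this range has norm at most $7\eta$. Therefore
\[
\sum_j\lambda_j\Vert M_j^*\psi\Vert^2=\Vert(V_\Psi^*\otimes\I)(\psi\otimes\xi)\Vert^2\geq1-50\eta^2 .
\]
Average over an orthonormal basis of $\C^d$. The $M_j$ are square matrices, so $\sum_j\Tr M_jM_j^*\leq d$, and we obtain $\lambda_1\geq1-50\eta^2$.

For a unit vector $e\in\mathcal{E}$, let $\Pi_e$ be the projection onto $e$, acting on the factor $\mathcal{E}$. By \eqref{Zxi},
\begin{equation}\label{leak}
\Vert(\I-\Pi_{e_1})V_\Phi\Vert_\infty=\Vert(\I-\Pi_{e_1})Z\Vert_\infty\leq7\eta+\sqrt{50}\,\eta\leq15\eta .
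\end{equation}

We now pass to the leading Kraus operator. Let $\omega=d^{-1}\Tr_{\C^d}(V_\Phi V_\Phi^*)$. An eigenbasis of this state on $\mathcal{E}$ yields mutually orthogonal Kraus operators for $\Phi$. Thus $\omega$ has the same nonzero eigenvalues as the normalized Choi matrix. By \eqref{leak}, $\bra{e_1}\omega\ket{e_1}\geq1-225\delta$. So the largest eigenvalue $\mu$ of $\omega$ is at least $1-225\delta>1/2$, and it is simple. If $e$ is its unit eigenvector, then $K=(\I\otimes\bra{e})V_\Phi$.

From $\bra{e_1}\omega\ket{e_1}\leq|\langle e,e_1\rangle|^2+1-\mu$ we get $\Vert\Pi_e-\Pi_{e_1}\Vert_\infty\leq\sqrt{450}\,\eta\leq22\eta$. Together with \eqref{leak}, this gives
\[
\kappa:=\Vert\I-K^*K\Vert_\infty=\Vert(\I-\Pi_e)V_\Phi\Vert_\infty^2\leq(37\eta)^2=1369\,\delta<1 .
\]
So $K$ is invertible and $\Vert K-V\Vert_\infty\leq\kappa$. The map $\rho\mapsto K\rho K^*$ is then within $2\kappa$ of $\Phi_V$ in diamond norm. The remaining Kraus operators define a completely positive map of diamond norm $\kappa$. Altogether, $\Vert\Phi-\Phi_V\Vert_\diamond\leq3\kappa\leq5000\,\delta$.

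Finally, a simple eigenvalue and its eigenline depend continuously on the Choi matrix, and the polar factor is continuous on invertible matrices. Hence $\Phi_V$ depends continuously on $\Phi$. \qed

\end{document}
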